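\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}
\title{Two-sided estimates of the field enhancement by a bow-tie structure of perfect conductors in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the electric field near two perfect conductors in $\R^n$, $n\ge2$, whose conical tips are at a distance of order $\e$. The tips are Lipschitz and may be curved and asymmetric. We obtain matching pointwise upper and lower bounds throughout the region between the conductors, for arbitrary tips in the plane and for tips facing each other in higher dimensions. For convex tips, the corner singularity is amplified exactly when an explicit linear functional of the background potential is nonzero. In the plane our result closes the gap in the estimates of Kang and Yun and extends them to the optimal range. There we also obtain a two-sided estimate in a fixed neighborhood of the tips for every background field.
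\end{abstract}

\section{Introduction}

Let $\Omega_1$ and $\Omega_2$ be bounded domains in $\R^n$, $n\ge 2$, with disjoint closures, and let $h$ be harmonic in $\R^n$. We study the gradient of the solution to
\begin{equation}\label{main}
\begin{cases}
\Delta u=0 &\text{in } D:=\R^n\setminus\ol{\Omega_1\cup\Omega_2},\\
u=c_j &\text{on }\p\Omega_j,\ j=1,2,\\
\int_{\p\Omega_j}\p_\nu u\,ds=0, & j=1,2,\\
u(X)-h(X)=O(|X|^{1-n}) &\text{as }|X|\to\infty .
\end{cases}
\end{equation}
The constants $c_j$ are part of the unknown, $\nu$ points out of $D$, and fluxes are taken in the weak sense. Up to sign, $\nabla u$ is the electric field that results when two uncharged perfect conductors are placed in the field $\nabla h$.

The behavior of $\nabla u$ as the distance $\e$ between the inclusions tends to zero has been studied intensively since \cite{Bab}. For smooth strictly convex inclusions the blow-up rate is $\e^{-1/2}$ if $n=2$ \cite{AKL,Y}, $(\e|\log\e|)^{-1}$ if $n=3$, and $\e^{-1}$ if $n\geq 4$ \cite{BLY}. Asymptotic formulas are given in \cite{ACKLY,KLY,LLY,Li}, and $C^{1,\alpha}$ inclusions are treated in \cite{CLX,DX}. See \cite{Kang,DY} for surveys.

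Much less is known for a bow-tie structure, in which the inclusions approach each other at two vertices $V_1$ and $V_2$. Kang and Yun \cite{KY} considered two straight planar corners with a common axis of symmetry and apertures $\alpha_j\le\pi$. Each corner alone produces the singularity $|X-V_j|^{\beta_j-1}$, where $\beta_j=\pi/(2\pi-\alpha_j)$ \cite{Kon}. They proved upper bounds and, assuming that a coefficient $a_\e$ stays away from zero, the matching lower bounds in
\begin{equation}\label{KYest}
|\nabla u(X)|\simeq\frac1{|\log\e|}\times
\begin{cases}
\e^{-\beta_j}|X-V_j|^{\beta_j-1}, & |X-V_j|\le c\e,\\
|X|^{-1}, & C\e\le|X|\le c|\log\e|^{-1/\min\{\beta_1,\beta_2\}} .
\end{cases}
\end{equation}
They verified the assumption for $h=x_1$, and they asked for a lower bound in the gap between the two regions. The same planar geometry, excited by an emitter, is studied in \cite{KY2}. We know of no later improvement of \eqref{KYest}, and of no counterpart for conical tips in higher dimensions.

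We allow curved Lipschitz tips in any dimension. For tips that are smooth away from their vertices, our main estimate reads
\begin{equation}\label{intro}
|\nabla u(X)|\simeq\frac{|Q(h)|}{\Lambda_\e}\,
\frac{|X-V_1|^{\beta_1-1}|X-V_2|^{\beta_2-1}}{(|X|+\e)^{\beta_1+\beta_2-1}},
\qquad
\Lambda_\e:=\begin{cases}|\log\e|,&n=2,\\ 1,&n\ge3,\end{cases}
\end{equation}
for all $X\in D$ with $|X|\le c\Lambda_\e^{-1/\gamma}$, provided that $Q(h)\ne0$ (Theorem \ref{thm1}). Here $\beta_j$ is the exponent of the exterior of the $j$th tangent cone, $\gamma>\max\{\beta_1,\beta_2\}$ is the exponent of the exterior of both cones, and $Q$ is an explicit linear functional independent of $\e$. For $n\ge3$ we assume that the tips face each other, and then \eqref{intro} holds in a ball of fixed radius. A version of \eqref{intro} covers tips with edges, such as pyramids.

In the setting of \cite{KY}, \eqref{intro} closes the gap in \eqref{KYest} and enlarges its range. We also show that $a_\e\to Q(h)/2$ and compute the exact strength of the singularity at each vertex (Theorem \ref{thm2}). If $Q(h)=0$ and the tips are convex, there is no amplification at all. The planar range $|X|\le c|\log\e|^{-1/\gamma}$ is optimal, since for generic $h$ the field vanishes at a point at distance $\simeq|\log\e|^{-1/\gamma}$ from the origin. Once these stagnation points are taken into account, a two-sided estimate holds in a fixed disk for every nonconstant $h$ (Theorem \ref{thm3}).

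As in \cite{Y,BLY,KY}, we split $u$ into a multiple of a condenser potential and a function having the same value on both inclusions. The formula for the potential difference goes back to \cite{Y}. The use of the touching configuration to identify the blow-up factor is known for smooth inclusions \cite{KLY,LLY,Li}. Instead of approximating the condenser potential by explicit functions, we bound its gradient from below directly, by a monotonicity argument or by the hyperbolic metric. The remainder is then compared with it by the boundary Harnack principle.

Section \ref{s2} describes the geometry and the growth of harmonic functions at the tips. Section \ref{s3} is about the condenser potential, and Section \ref{s4} about the potential difference. The main theorems are stated and proved in Section \ref{s5}. Section \ref{s6} shows when $Q(h)\neq0$.

We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Unless stated otherwise, constants depend only on the fixed geometric data, not on $\e$, $X$ or $h$. The parameter $\e$ is always sufficiently small. The ball of radius $r$ about $P$ is $B_r(P)$, and $B_r=B_r(O)$, where $O$ is the origin.

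\section{Corner singularities}\label{s2}

Let $G_1,G_2$ be bounded Lipschitz domains with $\ol{G_1}\cap\ol{G_2}=\{O\}$, such that the exteriors of $G_1$, $G_2$ and $G_1\cup G_2$ are connected. We assume that there are a unit vector $e_j$ and Lipschitz functions $f_j,f_j^0$ on $e_j^\perp$ such that $G_j$ coincides in a ball $B_{2\delta_0}$ with $\{X'+te_j:X'\in e_j^\perp,\ t>f_j(X')\}$. Here $f_j^0$ is positively homogeneous of degree one, and
\[
|f_j(X')-f_j^0(X')|\le C|X'|^{1+\tau}\qquad\text{for some }\tau\in(0,1).
\]
The tangent cones $K_j:=\{X'+te_j:t>f_j^0(X')\}$ are required to satisfy $\ol{K_1}\cap\ol{K_2}=\{O\}$. Fix points $S_j$ such that the cones $\Gamma_j:=S_j+K_j$ have disjoint closures. The \emph{bow-tie structure} consists of
\[
\Omega_j:=G_j+V_j,\qquad V_j:=\e S_j,\qquad j=1,2 .
\]
We write $D_0$ for the exterior domain when $\e=0$. We fix $R$ with $\ol{G_1\cup G_2}\subset B_{R/4}$, and put $\|h\|:=\|h\|_{L^\infty(B_R)}$.

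We call the tips
\begin{itemize}
\item \emph{straight} if $f_j=f_j^0$;
\item \emph{regular} if $f_j^0$ is $C^{1,\tau}$ away from the origin and $f_j-f_j^0\in C^{1,\tau}$;
\item \emph{facing} if one can take $e_1=-e_2$.
\end{itemize}
The structure of \cite{KY} has all three properties. It is given by
\begin{equation}\label{KYgeom}
n=2,\quad e_2=-e_1=(1,0),\quad S_j=e_j/2,\quad f_j=f_j^0=|x_2|\cot(\alpha_j/2).
\end{equation}

The \emph{exponent} of an open cone is the number $\mu>0$ for which $\mu(\mu+n-2)$ is the lowest Dirichlet eigenvalue of its section by the unit sphere. Let $\beta_j$ be the exponent of $\R^n\setminus\ol{K_j}$, and let $\gamma$ be that of $\cC:=\R^n\setminus\ol{K_1\cup K_2}$. By domain monotonicity, $\gamma>\beta_j$, and $\beta_j\le1$ if $K_j$ lies in a half-space. If $n=2$, then $\cC$ consists of two sectors $\cC_\pm$. We write their angles as $\pi/\gamma_\pm$, so that $\gamma=\min\{\gamma_+,\gamma_-\}$. In the case \eqref{KYgeom}, $\gamma_\pm=2\pi/(2\pi-\alpha_1-\alpha_2)$.

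Put $d_j(X):=\dist(X,\Omega_j)$, $d:=\min\{d_1,d_2\}$ and $\ell(X):=|X|+\e$. For small $\e\ge0$,
\begin{equation}\label{sep}
d_1+d_2\simeq\ell\quad\text{in }B_R .
\end{equation}
The upper bound is clear. If the lower bound failed, there would be sequences with $\e\to0$ and $(d_1+d_2)/\ell\to0$. A subsequence with $\ell\gtrsim1$ would give a second common point of $\ol{G_1}$ and $\ol{G_2}$. If $\ell\to0$, a limit $(Y,t)\ne(O,0)$ of $(X/\ell,\e/\ell)$ would satisfy $Y\in(tS_1+\ol{K_1})\cap(tS_2+\ol{K_2})$. Both are impossible.

We use three classical facts: H\"older decay, the boundary Harnack principle, and monotonicity near a Lipschitz boundary. See \cite[Chapter 11]{CS} and \cite{Caf}. The statements for subharmonic functions follow by taking a harmonic majorant.

\begin{lem}\label{BH}
Let $\cG=\{X'+te:t>f(X')\}$ with $f$ Lipschitz, and let $P\in\p\cG$. In $\cG\cap B_r(P)$, let $v>0$ be harmonic and let $\varphi\ge0$ be bounded and subharmonic. Suppose both vanish continuously on $\p\cG\cap B_r(P)$. There are $\theta,c_*\in(0,1/2)$ such that, with $A=P+c_*re$ and $d=\dist(\cdot,\p\cG)$, the following hold in $\cG\cap B_{2c_*r}(P)$:
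\[
\text{\rm(a) }\ \varphi\lesssim(d/r)^\theta\sup\varphi,\qquad
\text{\rm(b) }\ \varphi\lesssim\frac{\sup\varphi}{v(A)}\,v,\qquad
\text{\rm(c) }\ \p_ev\simeq|\nabla v|\simeq\frac vd .
\]
All constants depend only on $n$ and the Lipschitz constant of $f$.
\end{lem}

Let $H_j$ be harmonic in $B_R\setminus\ol{G_j}$, equal to $0$ on $\ol{G_j}$ and to $1$ on $\p B_R$. It represents the singularity of the $j$th tip alone. By (c), $|\nabla H_j|\simeq H_j/\dist(\cdot,G_j)$ near $O$.

\begin{lem}\label{one}
For small $r$ we have $H_j\lesssim r^{\beta_j}$ in $B_r$. For each fixed $\kappa>0$, we have $H_j\gtrsim r^{\beta_j}$ at the points of $B_r$ whose distance to $G_j$ is at least $\kappa r$. If the tips are regular, then $|\nabla H_j(X)|\simeq|X|^{\beta_j-1}$ near $O$, outside $\ol{G_j}$.
\end{lem}

\begin{proof}
We drop the index $j$. Let $\cB$ be homogeneous of degree $\beta$, positive and harmonic outside $\ol K$, and zero on $\ol K$. By (a) it is locally $\theta$-H\"older continuous. Let $\rho_k=c_*^k\rho_0$ with $\rho_0$ small, and let $t_k=C_1\rho_{k-1}^{1+\tau}$. We take $C_1$ so large that $\ol K+t_ke\subset G$ and $\ol G\subset K-t_ke$ within $\ol{B_{\rho_{k-1}}}$. Put $\cB_k^\pm=\cB(\cdot\mp t_ke)$. We construct constants $a_k^\pm>0$ with
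\begin{equation}\label{sand}
a_k^-\cB_k^-\le H\le a_k^+\cB_k^+\quad\text{in }B_{\rho_k}.
\end{equation}
For $k=0$ they exist by compactness and the inclusions above.

Assume \eqref{sand}. We have $|\cB_{k+1}^\pm-\cB_k^\pm|\lesssim\rho_k^{\beta+\tau\theta}$ in $B_{\rho_k}$. Hence the functions
\[
\varphi^+=(H-a_k^+\cB_{k+1}^+)_+,\qquad \varphi^-=(a_k^-\cB_{k+1}^--H)_+
\]
satisfy $\varphi^\pm\lesssim a_k^\pm\rho_k^{\beta+\tau\theta}$ there. Moreover, $\varphi^\pm$ is subharmonic in $\{\cB_{k+1}^\pm>0\}\cap B_{\rho_k}$ and vanishes in the rest of $B_{\rho_k}$. Applying (b) at the vertex $\pm t_{k+1}e$ with $v=\cB_{k+1}^\pm$, we get $\varphi^\pm\le Ca_k^\pm\rho_k^{\tau\theta}\cB_{k+1}^\pm$ in $B_{\rho_{k+1}}$. So we may take $a_{k+1}^\pm=a_k^\pm(1\pm C\rho_k^{\tau\theta})$. These numbers stay bounded above and away from zero.

The first two assertions follow from \eqref{sand} and Harnack's inequality. For regular tips, $r^{-1}\p G$ is uniformly $C^{1,\tau}$ in $B_2\setminus B_{1/2}$. The Schauder estimate and the Hopf--Oleinik lemma then give $H(X)\simeq|X|^{\beta-1}\dist(X,G)$, which proves the last assertion.
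\end{proof}

A harmonic function that vanishes on both inclusions decays faster.

\begin{lem}\label{two}
Let $v$ be harmonic in $D\cap B_{\delta_0}$, with $|v|\le1$ and $v=0$ on $\p D\cap B_{\delta_0}$. Then $|v|\lesssim\ell^\gamma$.
\end{lem}

\begin{proof}
Extended by zero, $|v|$ is subharmonic in $B_{\delta_0}$. Let $r_k=2^{-k}\delta_0$ and $M_k=\sup_{B_{r_k}}|v|$. Each point of $\ol{B_{r_{k+1}}}\setminus\cC$ is within $C(r_k^{1+\tau}+\e)$ of an inclusion. So (a) gives
\[
|v|\le\lambda_kM_k\quad\text{on }\ol{B_{r_{k+1}}}\setminus\cC,\qquad
\lambda_k:=C(r_k^\tau+\e/r_k)^\theta .
\]
Fix $m\ge1$. Split the boundary of $\cC\cap B_{r_1}$ into $m+1$ parts: the spherical part, the parts $\p\cC\cap\{r_{k+1}<|X|\le r_k\}$ for $1\le k<m$, and $\p\cC\cap\ol{B_{r_m}}$. Let $P_0,\dots,P_m$ be their harmonic measures. For $k<m$, $P_k$ vanishes on $\p\cC\cap B_{r_{k+1}}$, so separation of variables gives $P_k\lesssim(r_m/r_k)^\gamma$ in $\cC\cap B_{r_m}$. For $k=m$ this bound is trivial.

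By the maximum principle, $|v|\le P_0+\sum_{k<m}\lambda_kM_kP_{k+1}$ in $\cC\cap B_{r_1}$. Therefore
\[
r_m^{-\gamma}M_m\le C+C\sum_{k<m}\lambda_k\,r_k^{-\gamma}M_k .
\]
Since $\sum_{r_k\ge\e}\lambda_k\lesssim1$, the discrete Gronwall inequality gives $M_m\lesssim r_m^\gamma$ whenever $r_m\ge\e$.
\end{proof}

Our estimates are expressed by the weight
\begin{equation}\label{W}
W(X):=\ell(X)^{-\beta_j}\,|\nabla H_j(X-V_j)|,
\end{equation}
where $\Omega_j$ is the inclusion nearer to $X$, and $j=1$ in case of a tie. Thus $W$ is the field of the nearer tip alone, multiplied by $(|X|+\e)^{-\beta_j}$. By \eqref{sep}, the other vertex is at distance $\simeq\ell$ from $X$. So for regular tips Lemma \ref{one} yields
\begin{equation}\label{Wreg}
W(X)\simeq\frac{|X-V_1|^{\beta_1-1}|X-V_2|^{\beta_2-1}}{(|X|+\e)^{\beta_1+\beta_2-1}} .
\end{equation}

\section{Auxiliary functions and their estimates}\label{s3}

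Call a function \emph{neutral} if near infinity it is harmonic and equals $b+O(|X|^{1-n})$ for some constant $b$. Its means over large spheres then equal $b$. Consequently, a bounded neutral harmonic function in an exterior open set lies between the infimum and the supremum of its boundary values. As usual, one boundary point may be disregarded.

Let $\eta$ be the neutral harmonic function in $D$ that equals $0$ on $\p\Omega_1$ and $1$ on $\p\Omega_2$. We extend it by these constants into the inclusions. Let $\eta_0$ be the corresponding bounded function for $\e=0$, with no condition at $O$. Then $0\le\eta,\eta_0\le1$. By Lemma \ref{BH}(a) and uniqueness, $\eta\to\eta_0$ locally uniformly in $\R^n\setminus\{O\}$ as $\e\to0$.

From now on $\delta<\delta_0$ is a small radius and $N$ is a large constant. Both are independent of $\e$ and are adjusted finitely many times.

\begin{prop}\label{key}
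There is $\kappa>0$ such that the following hold in $D\cap B_\delta$.
\begin{itemize}
\item[(i)] $\min\{\eta,1-\eta\}\simeq dW$ and $|\nabla\eta|\lesssim W$.
\item[(ii)] $|\nabla\eta|\simeq W$ at the points where $d\le\kappa\ell$. If $n=2$, or if the tips are facing, this holds at all points.
\item[(iii)] Every $v$ as in Lemma \ref{two} satisfies $|\nabla v|\lesssim\ell^\gamma W$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that $\eta(X)\gtrsim1$ if $d_1(X)\gtrsim\ell(X)$. The function $\eta$ is superharmonic outside $\ol{\Omega_1}$. It equals $1$ on a ball in $\Omega_2$ of radius $\simeq\ell(X)$ centered at $V_2+\ell(X)e_2$. By \eqref{sep} this ball is at distance $\gtrsim\ell(X)$ from $\Omega_1$. Since $\p\Omega_1$ is a Lipschitz graph, the ball is joined to $X$ by a chain of boundedly many balls of radius $\simeq\ell(X)$ outside $\ol{\Omega_1}$. The mean value inequality along the chain proves the claim. In the same way, $1-\eta\gtrsim1$ where $d_2\gtrsim\ell$.

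\emph{Step 2.} By symmetry let $d(X)=d_1(X)$, and write $\ell=\ell(X)$. Then $d_2(X)\simeq\ell$ and $1-\eta(X)\simeq1$.

Suppose $d(X)\le\kappa\ell$ with $\kappa$ small, and let $P\in\p\Omega_1$ be nearest to $X$. There is a ball $B_r(P)$ with $r\simeq\ell$ that misses $\ol{\Omega_2}$ and satisfies $X\in B_{2c_*r}(P)$. The functions $\eta$ and $\ell^{-\beta_1}H_1(\cdot-V_1)$ are $\lesssim1$ in this ball. They are $\gtrsim1$ at the point $A$ of Lemma \ref{BH}, by Step 1 and Lemma \ref{one}. Now (b), used in both directions, and (c) give at $X$
\begin{equation}\label{layer}
\eta\simeq\ell^{-\beta_1}H_1(\cdot-V_1)\simeq dW,\qquad
-e_1\cdot\nabla\eta\simeq|\nabla\eta|\simeq W .
\end{equation}
Lemma \ref{two} and (b) also give $|v(X)|\lesssim\ell^\gamma\eta(X)$.

If $d(X)\ge\kappa\ell$, then $\eta\simeq1$, $W\simeq1/\ell$ and $|v|\lesssim\ell^\gamma$ at $X$. So in all cases $\min\{\eta,1-\eta\}\simeq dW$ and $|v|\lesssim\ell^\gamma\min\{\eta,1-\eta\}$. The interior gradient estimate and Harnack's inequality in $B_{d(X)/2}(X)$ complete the proof of (i) and (iii). The first part of (ii) is contained in \eqref{layer}.

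\emph{Step 3: facing tips.} Let $e=e_2=-e_1$. By \eqref{layer} and its analogue for $1-\eta$ near $\Omega_2$, we have $\p_e\eta\simeq W$ wherever $d\le\kappa\ell$. On the rest of $D\cap\p B_\delta$ we have $|\nabla\eta|\le C_0$. By the maximum principle, the harmonic function $\p_e\eta+C_0$ is nonnegative in $B_\delta\cap\{d>\kappa\ell/2\}$.

Let $X$ be close to $O$ with $d(X)>\kappa\ell(X)$. Move from $X$ in the direction $e$ up to the first point $Y$ with $d(Y)=\kappa\ell(Y)$. Between the two Lipschitz graphs we have $\ell\simeq|X'|+\e$, where $X'$ is the projection to $e^\perp$. So $\ell\simeq\ell(X)$ on the segment from $X$ to $Y$, and its length is $\lesssim\ell(X)$. Harnack's inequality gives
\[
\p_e\eta(X)+C_0\gtrsim\p_e\eta(Y)\simeq1/\ell(X).
\]
After decreasing $\delta$, we obtain $\p_e\eta(X)\gtrsim1/\ell(X)\simeq W(X)$.

\emph{Step 4: $n=2$.} The set $\widehat D=D\cup\{\infty\}$ is conformally an annulus. Let $\xi$ be a multivalued function such that $\xi+i\pi\eta$ is holomorphic. The inverse of $\xi+i\pi\eta$ is the universal covering of $\widehat D$ by the strip $0<\im\zeta<\pi$. Hence the hyperbolic density of $\widehat D$ equals $\pi|\nabla\eta|/\sin(\pi\eta)$.

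This density is at least that of the simply connected domain $\widehat{\mathbb C}\setminus\ol{\Omega_j}$. The latter is $\gtrsim1/d_j$ in $B_R$, by Koebe's one-quarter theorem applied after an inversion about a fixed interior point of $\Omega_j$ (see \cite[Chapters 1 and 4]{Pom}). Thus $|\nabla\eta|\gtrsim\min\{\eta,1-\eta\}/d\simeq W$.
\end{proof}

In dimensions $n\ge4$ the assumption that the tips are facing cannot simply be omitted.

\begin{exa}\label{ex}
Let $n\ge4$ and $y=(x_1,x_3,\dots,x_{n-1})$. Let $K_1$ be a fixed thin circular cone about the positive $x_1$-axis, and let $K_2=\{x_n>t(|y|-|x_2|)\}$ with $t$ large. Take $G_j=K_j\cap B_1$ and $S_j=e_j$. Let $\Theta$ be the bounded harmonic function in $\cC$ equal to $j-1$ on $\p K_j\setminus\{O\}$. It is unique by Lemma \ref{BH}(a) with $r\to\infty$. Hence it is homogeneous of degree zero and even in $x_2,\dots,x_{n-1}$.

On the unit circle of the $(x_1,x_n)$-plane, consider the arc that runs from $K_1$ through $(0,-1)$ and $(-1,0)$ to $K_2$. For $C/t\le r\le1/2$, the cone $K_2$ fills a fixed proportion of the ball of radius $r$ about $(0,-1)$. So $\Theta(0,-1)\to1$ as $t\to\infty$. The connected set $\{|y|=1,\ x_2=x_n=0\}$ joins $(-1,0)$ to $K_1$ at a distance from $K_2$ bounded below uniformly in $t$. As in Step 1, $\Theta(-1,0)\le1-c$ with $c$ independent of $t$.

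Thus, for large $t$, $\Theta$ is not monotone on the arc. By the symmetries, $\nabla\Theta=0$ on some ray. Since $\eta(\rho\,\cdot)\to\Theta$ when $\rho\to0$ and $\e/\rho\to0$, we get $|\nabla\eta|/W\to0$ on this ray for $\e\ll|X|\ll1$.
\end{exa}

In the rest of this section $n=2$. Let $\Theta$ be the function on $\cC$ that is affine in the polar angle in each sector and equals $j-1$ on $\p K_j$. We label the sectors so that $\Theta$ increases counterclockwise in $\cC_+$.

\begin{lem}\label{angle}
Let $\e\ge0$. There is $s>0$ such that, in any fixed closed subsector of $\cC_\pm$ and for $N\e\le|X|\le\delta$,
\[
|\nabla\eta-\nabla\Theta|\lesssim|X|^{-1}\big(|X|^s+(\e/|X|)^s\big).
\]
\end{lem}

\begin{proof}
Consider the open set $D\cap\cC_\pm\cap\{\e<|X|<\delta_0\}$. Each of its boundary points not on the two circles is, for some $j$, within $C(|X|^{1+\tau}+\e)$ of both $K_j$ and $\Omega_j$. So Lemma \ref{BH}(a) gives $|\eta-\Theta|\lesssim(|X|^\tau+\e/|X|)^\theta$ on the whole boundary.

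Let $s=\min\{\tau\theta,1/4\}$, and let $\phi$ be the angle measured from the bisector of $\cC_\pm$. The function $(|X|^s+(\e/|X|)^s)\cos(s\phi)$ is harmonic, and $\cos(s\phi)\ge1/2$. By the maximum principle, a multiple of it dominates $|\eta-\Theta|$. The interior gradient estimate finishes the proof.
\end{proof}

Now suppose also that the tips are regular. Then $U:=D\cap B_\delta$ is a Jordan domain. Each circle $|X|=r$ with $N\e\le r\le\delta$ meets $D$ in two arcs, one crossing the bisector of each sector $\cC_\pm$. Let $U_\pm$ be the union of $D\cap B_{N\e}$ and the arcs that cross the bisector of $\cC_\pm$.

\begin{lem}\label{conf}
There are a holomorphic function $\zeta=\xi+i\pi\eta$ in $U$ and numbers $\xi_-<\xi_+$ such that $\zeta$ maps a subdomain of $U$ conformally onto the rectangle $(\xi_-,\xi_+)\times(0,\pi)$. This subdomain contains $D\cap B_{\delta'}$, with $\delta'$ independent of $\e$. Moreover $|\zeta'|\simeq W$, and the functions $w_+:=e^{\zeta-\xi_+}$ and $w_-:=e^{\xi_--\zeta}$ satisfy
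\begin{equation}\label{wpm}
|w_\pm|\simeq\ell^{\gamma_\pm}\ \text{ in }U_\pm,\qquad
|w_\pm|\lesssim\e^{\gamma_\pm}\ \text{ in }U_\mp .
\end{equation}
\end{lem}

\begin{proof}
Normalize $\xi$ to vanish at some point of $D\cap B_{N\e}$. Proposition \ref{key} gives $|\zeta'|\simeq W$. By \eqref{Wreg}, $\zeta$ is continuous on $\ol U$, and it has bounded oscillation on $D\cap B_{N\e}$ and on each of the arcs above. Integrating the Cauchy--Riemann equations along the bisectors and using Lemma \ref{angle}, we obtain
\[
\xi=\pm\gamma_\pm\log(\ell/\e)+O(1)\quad\text{in }U_\pm .
\]
Put $\xi_\pm=\pm(\gamma_\pm|\log\e|-C)$ with $C$ large. Then \eqref{wpm} holds. The four sides of $U$ are mapped into the sets $\{\im\zeta=0\}$, $\{\xi>\xi_+\}$, $\{\im\zeta=\pi\}$ and $\{\xi<\xi_-\}$. By the argument principle, each point of the rectangle has exactly one preimage. By \eqref{wpm}, $D\cap B_{\delta'}$ is mapped into the rectangle if $\delta'$ is small.
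\end{proof}

\section{A representation of the solution and the potential difference}\label{s4}

We return to general $n$. For functions $f,g$ harmonic outside $\ol{B_{R/2}}$, put
\[
[f,g]:=\int_{\p B_\rho}(f\,\p_rg-g\,\p_rf)\,ds,\qquad\rho>R/2 .
\]
This does not depend on $\rho$, and it is zero if both functions are neutral. Define
\begin{equation}\label{Q}
Q(h):=[\eta_0,h],\qquad Q_\e(h):=[\eta,h],\qquad
\Cp_\e:=\int_D|\nabla\eta|^2=\int_{\p\Omega_2}\p_\nu\eta\,ds .
\end{equation}
So $Q(h)$ pairs $h$ with the multipole moments of the touching condenser, and $|Q(h)|\lesssim\|h\|$. Let $T:=c_2-c_1$, and define $\sigma$ by
\begin{equation}\label{dec}
u=c_1+T\eta+\sigma .
\end{equation}

\begin{lem}\label{rep}
We have $T=Q_\e(h)/\Cp_\e$. Moreover, $|\sigma|\lesssim\|h\|\ell^\gamma$ in $D\cap B_R$, and $|\nabla\sigma|\lesssim\|h\|\ell^\gamma W$ in $D\cap B_\delta$.
\end{lem}

\begin{proof}
Since $u-h$ is neutral, Green's formula gives
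\[
Q_\e(h)=[\eta,u]=\int_{\p D}(u\,\p_\nu\eta-\eta\,\p_\nu u)\,ds=T\Cp_\e .
\]
The function $\sigma$ vanishes on $\p D$, and $\sigma-h$ is neutral. Hence $|\sigma-h|\le\|h\|$ in $D$. Now apply Lemma \ref{two} and Proposition \ref{key}(iii).
\end{proof}

\begin{prop}\label{coef}
Let $E_\e:=\e\int_\e^1r^{\gamma+n-4}\,dr$. Then $|Q_\e(h)-Q(h)|\lesssim\|h\|E_\e$. Moreover,
\[
\Cp_\e=\frac{\gamma_++\gamma_-}{\pi}|\log\e|+O(1)\quad(n=2),\qquad
\Cp_\e\to\int_{D_0}|\nabla\eta_0|^2\in(0,\infty)\quad(n\ge3).
\]
In particular $\Cp_\e\simeq\Lambda_\e$.
\end{prop}

\begin{proof}
By \eqref{sep} with $\e=0$, there is $\kappa_1>0$ such that the two sets $\{\dist(X,G_j)\le3\kappa_1|X|\}$ lie in $B_{R/2}$ and meet only at $O$. Choose smooth functions $\chi_j$ on $\R^n\setminus\{O\}$, with $|\nabla^k\chi_j|\lesssim|X|^{-k}$, such that
\[
\chi_j=1\ \text{ where }\dist(X,G_j)\le\kappa_1|X|,\qquad
\chi_j=0\ \text{ where }\dist(X,G_j)\ge2\kappa_1|X| .
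\]
For $|X|\ge N\e$ we transplant $\eta_0$ to $D$ by setting
\[
\eta^*:=\eta_0+\sum_{j=1}^2\chi_j\big(\eta_0(\cdot-V_j)-\eta_0\big).
\]
If $N$ is large, $\eta^*$ equals $j-1$ on $\Omega_j$, and it is harmonic in $D$ off the supports of the $\nabla\chi_j$. On these supports the distance to $G_1\cup G_2$ is $\gtrsim|X|$. Interior estimates for $\eta_0$ therefore give $|\Delta\eta^*|\lesssim\e|X|^{-3}$.

Let $\psi$ be a standard cutoff, equal to $0$ in $B_{N\e}$ and to $1$ outside $B_{2N\e}$. Put $f=\psi(\eta^*-\eta)$. Every ball of radius $c\e$ meets at most one inclusion, so Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\int_{B_{2N\e}}|\nabla\eta|^2+\int_{B_{2N\e}\setminus B_{N\e}}|\nabla\eta^*|^2\lesssim\e^{n-2}.
\end{equation}
Hence $\int_{D\cap B_{2N\e}}|\Delta f|\lesssim\e^{n-2}$. Both $f$ and $\sigma$ vanish on $\p D$, and $f=\eta_0-\eta$ outside $B_{R/2}$. Therefore
\[
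Q_\e(h)-Q(h)=[h,f]=[\sigma,f]=\int_D\sigma\,\Delta f .
\]
By Lemma \ref{rep}, the last integral is bounded by
\[
C\|h\|\Big(\e^{\gamma+n-2}+\e\int_\e^Rr^{\gamma+n-4}\,dr\Big)\lesssim\|h\|E_\e .
\]

Next, test the equation for $\eta$ with $\psi\chi_2+(1-\psi)\eta$. This function has compact support and equals $j-1$ on $\Omega_j$. With \eqref{cacc} we get
\begin{equation}\label{capf}
\Cp_\e=\int_{|X|>2N\e}\nabla\eta\cdot\nabla\chi_2+O(\e^{n-2}).
\end{equation}
The integrand is $O(|X|^{-2})$. If $n\ge3$, dominated convergence gives $\Cp_\e\to\int\nabla\eta_0\cdot\nabla\chi_2$. The same test for $\eta_0$, with the cutoff at a radius $\rho\to0$, shows that this limit equals $\int|\nabla\eta_0|^2$.

If $n=2$, Lemma \ref{angle} allows us to replace $\eta$ by $\Theta$ and to restrict the integral in \eqref{capf} to $|X|<\delta$, with an error $O(1)$. The integral of $\nabla\Theta\cdot\nabla\chi_2$ over the arc $\cC_\pm\cap\p B_r$ equals $\gamma_\pm/(\pi r)$. Integration in $r$ gives the result.
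\end{proof}

\section{Estimates for the field enhancement}\label{s5}

Recall that $W$ is defined by \eqref{W}, and that it is given by \eqref{Wreg} for regular tips.

\begin{thm}\label{thm1}
Let $n\ge2$, let $u$ be the solution to \eqref{main} for a bow-tie structure, and let $X\in D\cap B_\delta$.
\begin{itemize}
\item[(i)] For every $h$, we have $|\nabla u|\lesssim\|h\|\,(\Lambda_\e^{-1}+\ell^\gamma)\,W$.
\item[(ii)] Suppose $Q(h)\ne0$, and let $\e$ be small in terms of $|Q(h)|/\|h\|$. If $n=2$ or the tips are facing, then
\begin{equation}\label{mainest}
|\nabla u(X)|\simeq\frac{|Q(h)|}{\Lambda_\e}\,W(X)
\qquad\text{whenever}\quad(|X|+\e)^\gamma\le\frac{c\,|Q(h)|}{\Lambda_\e\|h\|}.
\end{equation}
For arbitrary tips, \eqref{mainest} holds at those points of this range where $d\le\kappa\ell$.
\item[(iii)] Suppose $Q(h)=0$. Then $|\nabla u|\lesssim\|h\|(\e+\ell^\gamma)W$. In particular, if the inclusion $\Omega_j$ nearer to $X$ has $\beta_j\le1$, then
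\[
|\nabla u(X)|\lesssim\|h\|\,|\nabla H_j(X-V_j)|,
\]
so that the corner singularity is not amplified.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{dec}, Lemma \ref{rep} and Proposition \ref{coef},
\begin{equation}\label{master}
\nabla u=T\nabla\eta+O(\|h\|\ell^\gamma W),\qquad
T=\frac{Q(h)+O(\|h\|E_\e)}{\Cp_\e}.
\end{equation}
Since $E_\e\to0$ and $\Cp_\e\simeq\Lambda_\e$, parts (i) and (ii) follow from Proposition \ref{key}.

We have $E_\e\lesssim\e$ if $n\ge3$, and $E_\e\lesssim\e^{\min\{1,\gamma\}}|\log\e|$ if $n=2$. So $Q(h)=0$ implies $|T|\lesssim\|h\|(\e+\e^\gamma)$, which gives the first bound in (iii). The second follows because $\e+\ell^\gamma\lesssim\ell^{\beta_j}$ when $\beta_j\le1$.
\end{proof}

For straight tips the leading term is a rescaling of one fixed function. Let $\Phi$ be the bounded harmonic function in $\R^n\setminus\ol{\Gamma_1\cup\Gamma_2}$ that equals $j-1$ on $\p\Gamma_j$.

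\begin{thm}\label{thm2}
If the tips are straight, then in $D\cap B_\delta$
\begin{equation}\label{asym}
\nabla u(X)=\frac{Q(h)+O(\|h\|E_\e)}{\e\,\Cp_\e}\,(\nabla\Phi)(X/\e)+O(\|h\|\ell^\gamma W).
\end{equation}
In the case \eqref{KYgeom}, the coefficient $a_\e:=\gamma T|\log\e|/\pi$ of \cite{KY} satisfies $a_\e=Q(h)/2+O(\|h\|/|\log\e|)$. If in addition $Q(h)\ne0$, then, as $\e\to0$ and $|X-V_j|/\e\to0$,
\begin{equation}\label{sif}
|\nabla u(X)|=(1+o(1))\,\frac{|Q(h)|}{2\gamma}\,(2\beta_j)^{1-\beta_j}\,\mathrm B^{\beta_j}\,
\frac{\e^{-\beta_j}}{|\log\e|}\,|X-V_j|^{\beta_j-1}.
\end{equation}
Here $\mathrm B:=\mathrm B\big(\frac1{2\beta_1},\frac1{2\beta_2}\big)$ is a value of Euler's beta function.
\end{thm}

\begin{proof}
Proposition \ref{key}(iii) applies to $v=\eta-\Phi(\cdot/\e)$, so \eqref{asym} follows from \eqref{master}. In the case \eqref{KYgeom} we have $\Cp_\e=2\gamma|\log\e|/\pi+O(1)$, which gives the formula for $a_\e$.

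In this case the Schwarz--Christoffel map of the strip $0<\re\omega<\pi$ onto $\R^2\setminus\ol{\Gamma_1\cup\Gamma_2}$ is
\[
z(\omega)=-\frac12+\frac1{\mathrm B}\int_0^\omega\Big(\sin\frac t2\Big)^{1/\beta_1-1}\Big(\cos\frac t2\Big)^{1/\beta_2-1}dt .
\]
Indeed, $z(0)=S_1$ and $z(\pi)=S_2$, and the upper halves of the two edges are mapped to rays with directions $\pi-\alpha_1/2$ and $\alpha_2/2$. The lower halves are mapped symmetrically. Hence $\Phi(z(\omega))=\re\omega/\pi$ and $|\nabla\Phi|=1/(\pi|z'(\omega)|)$.

As $\omega\to0$ we have $|z-S_1|\sim2\beta_1\mathrm B^{-1}|\omega/2|^{1/\beta_1}$. Therefore
\[
|\nabla\Phi(z)|\sim\pi^{-1}(2\beta_1)^{1-\beta_1}\mathrm B^{\beta_1}|z-S_1|^{\beta_1-1}.
\]
The vertex $S_2$ is treated in the same way. Inserting this in \eqref{asym} gives \eqref{sif}.
\end{proof}

For $n\ge3$, \eqref{mainest} holds in a ball independent of $\e$. We now describe the field in such a ball when $n=2$ and the tips are regular.

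The domain $D_0\cup\{\infty\}$ is simply connected, and $O$ corresponds to two of its prime ends. Let $w_0$ be a conformal map of it onto the upper half-plane that sends these prime ends to $0$ and $\infty$, and sends $\p G_1$ to the positive half-axis. Then $\arg w_0=\pi\eta_0$. As in the proof of Lemma \ref{conf}, we have $|w_0|\simeq|X|^{\pm\gamma_\pm}$ in $U_\pm^0$, where $U^0_\pm$ denotes $U_\pm$ for $\e=0$.

Let $h$ be nonconstant. Let $\sigma_0$ be harmonic in $D_0$ and zero on $\ol{G_1\cup G_2}$, with $\sigma_0-h$ neutral. By reflection, $\sigma_0=\im F(w_0)$, where $F$ is nonconstant, real on the real axis, and holomorphic at $0$ and at $\infty$. Let $k_+$ be the order of the zero of $F-F(0)$ at $0$, and let $k_-$ be that of $F-F(\infty)$ at $\infty$. Then $k_\pm\ge1$, and
\begin{equation}\label{order}
\sup_{U_\pm^0\cap B_r}|\sigma_0|\simeq r^{k_\pm\gamma_\pm},\qquad 0<r\le\delta .
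\end{equation}
In \eqref{order}, and in the next theorem and its proof, constants may depend on $h$.

\begin{thm}\label{thm3}
Let $n=2$, let the tips be regular, and let $h$ be nonconstant. Let $w=w_+$ be as in Lemma \ref{conf}. There is $\delta_1>0$, independent of $\e$, such that the following hold in $D\cap B_{\delta_1}$.
\begin{itemize}
\item[(i)] There are complex numbers $p_1,\dots,p_{k_++k_-}$, depending on $\e$ and symmetric about the real axis, such that
\[
|\nabla u|\simeq W\,|w|^{-k_-}\prod_i|w-p_i| .
\]
\item[(ii)] Suppose $Q(h)\ne0$. There are nonempty sets $Z_\pm\subset\ol{U_\pm}$ of at most $k_\pm$ zeros of $\nabla u$, all at distance $\simeq|\log\e|^{-1/(k_\pm\gamma_\pm)}$ from $O$, such that in $U_\pm$
\[
|\nabla u(X)|\simeq\Big(\frac1{|\log\e|}+\ell^{k_\pm\gamma_\pm}\Big)\min\Big\{1,\frac{\dist(X,Z_\pm)}{\ell}\Big\}\,W(X).
\]
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1.} On the rectangle of Lemma \ref{conf}, $\sigma$ is a bounded harmonic function of $\zeta$ that vanishes on the horizontal sides. Its sine series is
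\[
\sigma=\sum_{m\ge1}\big(a_m^+|w_+|^m+a_m^-|w_-|^m\big)\sin(m\pi\eta)
=\im\sum_{m\ge1}\big(a_m^+w_+^m-a_m^-w_-^m\big).
\]
The $a_m^\pm$ are real, and evaluation near the vertical sides shows that $|a_m^\pm|\lesssim1$. By \eqref{dec},
\begin{equation}\label{g}
|\nabla u|=|\zeta'|\,|g(w)|\simeq W|g(w)|,\qquad
g:=\frac T\pi+\sum_{m\ge1}m\big(a_m^+w_+^m+a_m^-w_-^m\big).
\end{equation}
Here $w_-=\varrho/w$ with $\varrho\simeq\e^{\gamma_++\gamma_-}$. So $g$ is a Laurent series in the annulus $\varrho<|w|<1$, with real coefficients.

\emph{Step 2.} We extend $\sigma$ by zero. On $\R^2\setminus(D\cap D_0)$, one of $\sigma$ and $\sigma_0$ vanishes, and the other is $O(\e^\theta)$ by Lemma \ref{BH}(a). Their difference is neutral, so $|\sigma-\sigma_0|\lesssim\e^\theta$ everywhere.

Let $k=k_+$ and $s_1=\min\{\theta,\gamma_-,\gamma_+/2\}$. On the segment $|w_+|=t$, where $\e^{\gamma_+/2}\le t\le1/2$, \eqref{wpm} and \eqref{order} give $|\sigma|\lesssim t^k+\e^{s_1}$ and $|w_-|\lesssim\e^{\gamma_-}$. Taking sine coefficients, we get $|a_m^+|t^m\lesssim t^k+\e^{s_1}$. The choice $t=\e^{s_1/k}$ shows that $|a_m^+|\lesssim\e^{s_1/k}$ for $m<k$.

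For fixed small $r$, the lower bound in \eqref{order} now gives
\[
r^{k\gamma_+}\lesssim|a_k^+|r^{k\gamma_+}+r^{(k+1)\gamma_+}+o(1)\qquad(\e\to0).
\]
Hence $|a_k^+|\simeq1$. The same argument applies to the $a_m^-$. So there are real numbers $b_\pm$ with $|b_\pm|\simeq1$, and $s_2>0$, such that for $|w_\pm|\le1/2$
\begin{equation}\label{gexp}
g=\frac T\pi+\sum_\pm b_\pm w_\pm^{k_\pm}\big(1+O(|w_\pm|)\big)+O(\e^{s_2}).
\end{equation}

\emph{Step 3: proof of (i).} Fix a small $t_0>0$, and recall that $T\to0$. By \eqref{gexp},
\[
|g-b_\pm w_\pm^{k_\pm}|\le\tfrac12|b_\pm w_\pm^{k_\pm}|\qquad\text{for }t_0\le|w_\pm|\le2t_0 .
\]
By the argument principle, $g$ has exactly $k_++k_-$ zeros $p_i$ in the annulus $\varrho/(2t_0)\le|w|\le2t_0$. They all satisfy $\varrho/t_0<|p_i|<t_0$.

The function $\tilde g=g\,w^{k_-}/\prod_i(w-p_i)$ has no zeros in this annulus, and its winding number is zero. So $\log|\tilde g|$ is harmonic and has the same mean on both boundary circles. It is $O(1)$ on the outer circle. On the inner circle $|g|\simeq1$ and $|w-p_i|\simeq|p_i|$, so it has bounded oscillation there. Hence $|\tilde g|\simeq1$ on both circles, and by the maximum principle in the whole annulus. By \eqref{wpm}, $w$ maps $D\cap B_{\delta_1}$ into the annulus if $\delta_1$ is small. With \eqref{g} this proves (i).

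\emph{Step 4: proof of (ii).} We treat $U_+$; the other case is the same. Now $|T|\simeq1/|\log\e|$. For $\e^{\gamma_+}\lesssim|w|\le t_0$, \eqref{gexp} becomes
\[
g=T/\pi+b_+w^k\big(1+O(|w|)\big)+o(|T|).
\]
Let $t=|T/(\pi b_+)|^{1/k}\simeq|\log\e|^{-1/k}$. If $|w|\le t/2$ or $2t\le|w|\le t_0$, then $|g|\simeq|T|+|w|^k$.

For $1/3<|\omega|<3$ we have $\pi g(t\omega)/T=1\pm\omega^k+o(1)$ uniformly. So $g$ has exactly $k$ simple zeros with $t/2\le|w|\le2t$, and their moduli are $(1+o(1))t$. In this annulus $|g(w)|$ is comparable to $|T|/t$ times the distance from $w$ to these zeros.

The zeros are symmetric about the real axis. So at least one of them lies in the closed upper half-plane, and if $\im w\ge0$, a zero nearest to $w$ lies there too. Let $Z_+$ be the set of corresponding points of $\ol{U_+}$. By \eqref{wpm} they satisfy $|X|\simeq t^{1/\gamma_+}$. At this scale $|dw/dz|\simeq t/|X|$. In both the curvilinear sector and the half-annulus, any two points are joined by a path of length comparable to their distance. Hence $|w(X)-w(Y)|/t\simeq|X-Y|/|X|$ there. Together with \eqref{g} and \eqref{wpm}, this proves (ii).
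\end{proof}

\section{Nonvanishing of $Q(h)$}\label{s6}

\begin{thm}\label{thm4}
\begin{itemize}
\item[(i)] For every bow-tie structure there is a harmonic polynomial $h$ with $Q(h)\ne0$.
\item[(ii)] If $p\cdot X<0$ in $G_1$ and $p\cdot X>0$ in $G_2$, then $Q(p\cdot X)>0$.
\item[(iii)] Let $n=2$ and let the tips be regular. The vectors $p$ with $Q(p\cdot X)=0$ form a line through $O$. For all $p$ outside this line and at most two other lines, $h=p\cdot X$ has $k_+=k_-=1$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Up to nonzero factors, the values of $Q$ on a basis of the nonconstant homogeneous harmonic polynomials are the coefficients of the expansion of $\eta_0$ at infinity. If all of them vanished, $\eta_0$ would be constant in $D_0$.

(ii) The distribution $\mu_\e=-\Delta\eta$ is a positive measure on $\p\Omega_2$ and a negative measure on $\p\Omega_1$. Each part has total variation $\Cp_\e$. By Green's formula, $Q_\e(h)=\int h\,d\mu_\e$. Hence
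\[
Q_\e(p\cdot X)=\sum_{j=1}^2\int_{\p\Omega_j}p\cdot(X-V_j)\,d\mu_\e+O(\e\Lambda_\e),
\]
and both integrals are nonnegative. Take a small ball, centered on $\p G_2$, on whose closure $p\cdot X>0$. In this ball $\mu_\e$ converges weakly to $-\Delta\eta_0$. This is a nonzero positive measure, since $\eta_0$ equals $1$ on $G_2$ and is less than $1$ in $D_0$. So $Q(p\cdot X)=\lim Q_\e(p\cdot X)>0$.

(iii) Write $h=\im(az)$ with $z=x_1+ix_2$ and $a\in\mathbb C$. Near infinity $w_0=w_\infty+\lambda/z+O(z^{-2})$, with $\im w_\infty>0$ and $\lambda\ne0$. Put $b=a\lambda$. By uniqueness of $\sigma_0$ we may take
\[
F(w)=\frac b{w-w_\infty}+\frac{\bar b}{w-\ol{w_\infty}} .
\]
Thus $k_+=1$ if and only if $\re(b/w_\infty^2)\ne0$, and $k_-=1$ if and only if $\re b\ne0$. Finally,
\[
\eta_0=\mathrm{const}+\frac1\pi\im\frac{\lambda}{w_\infty z}+O(|z|^{-2}),
\]
and \eqref{Q} gives $Q(h)=-2\re(b/w_\infty)$. Each of the three conditions excludes one real line of values of $a$.
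\end{proof}

By Theorems \ref{thm3}(ii) and \ref{thm4}(iii), for all but at most three directions of a uniform background field, $\nabla u$ vanishes at a point at distance $\simeq|\log\e|^{-1/\gamma}$ from $O$. So for regular planar tips the range in \eqref{mainest} cannot be enlarged, except by a constant factor.

\section*{Conclusion}

When $Q(h)\neq0$, the field of a bow-tie structure is comparable to the field of the nearer tip alone, multiplied by $\Lambda_\e^{-1}(|X|+\e)^{-\beta_j}$. When $Q(h)=0$, convex tips produce no amplification. In the plane this answers the question of Kang and Yun, with the optimal range and without symmetry, and Theorem \ref{thm3} describes the field beyond that range.

Two points remain open. For $n\ge3$ and $Q(h)=0$ we have only an upper bound. For $n\ge3$ and tips that are not facing, we have the lower bound only in the layer $d\le\kappa\ell$ along the conductors. Example \ref{ex} shows that it can fail outside this layer when $n\ge4$. We do not know whether it can fail when $n=3$.

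\end{document}
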